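\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\def\bM{\mathbb{M}}
\def\bN{\mathbb{N}}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\cK{\mathcal{K}}
\def\ffi{\varphi}
\def\eps{\varepsilon}
\def\diag{\mathrm{Diag}}
\def\Res{\mathrm{Res}}
\def\im{\mathrm{i}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\baselineskip=16pt

\title[Failure of the local property]
{Failure of the local property in L\"owner's theory: Matrix $k$-tone functions and commuting variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matrix monotonicity and matrix convexity of a fixed order are local properties. It is shown
that this principle does not extend to the matrix $k$-tone functions of Franz, Hiai and
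Ricard. For every $n\ge5$ and all sufficiently large $k$, a rational function is constructed
that is matrix $k$-tone of order $n$ near each point of an interval but not on the whole
interval. Hence these classes admit no criterion of Dobsch--Donoghue type. The passage from
local to global is also shown to fail, at every order $n\ge2$, for matrix monotone functions
of two commuting variables. This answers a question of Agler, McCarthy and Young.
\end{abstract}

\maketitle

\section*{Introduction}

L\"owner \cite{Lo} determined the functions that preserve the order of Hermitian matrices of
a given size $n$, and Kraus \cite{Kr} solved the corresponding problem for convexity. Both
criteria involve divided differences at $n$ points, which may lie far apart. Nevertheless the
two properties are local: a function that has one of them on two overlapping intervals has it
on their union. For monotonicity this was asserted by L\"owner, used by Dobsch \cite{Dob}, and
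proved by Donoghue \cite[Chapter XIV]{Do}. For convexity it is due to Hansen and Tomiyama
\cite{HT} when $n=2$ and to Hein\"avaara \cite{He1} for all $n$. In both cases locality goes
together with a pointwise criterion, the positivity of a Hankel matrix of Taylor
coefficients. Modern accounts are given in \cite{He2,Si}.

Franz, Hiai and Ricard \cite{FHR} placed the two notions at the start of a sequence. For
$n\ge2$, their matrix $k$-tone functions of order $n$ are the $C^k$ functions $f$ on $(a,b)$
such that
\begin{equation}\label{eq-0.1}
\frac{d^k}{dt^k}\,f(A+tX)\Big|_{t=0}\ge0
\end{equation}
for all $n\times n$ Hermitian $A$ with spectrum in $(a,b)$ and all $X\ge0$. They proved that
a Hankel condition is necessary for every $k$ and $n$. They also characterized the functions
that satisfy \eqref{eq-0.1} in all sizes at once, and deduced that this class has the local
property. If only the trace of \eqref{eq-0.1} is required to be non-negative, the condition
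is again local: it reduces to $f^{(k)}\ge0$ by a theorem of Hein\"avaara \cite{He3}, which
contains Stahl's solution \cite{St} of the BMV conjecture. These results suggest that
\eqref{eq-0.1} should have a pointwise characterization for each fixed $k$ and $n$. The main
purpose of this paper is to show that in general it has none.

Section \ref{sec-1} recalls the definitions and a residue formula for \eqref{eq-0.1}. In
Section \ref{sec-2} we prove that $f$ is matrix $k$-tone of order $n$ near $x$ as soon as
\begin{equation}\label{eq-0.2}
H_N^{(k)}(f;x):=\biggl[\frac{f^{(i+j+k)}(x)}{(i+j+k)!}\biggr]_{i,j=0}^{N-1}
\end{equation}
is positive definite for $N=\binom n2+1$. Section \ref{sec-3} contains the main construction.
It produces real symmetric pencils, close to diagonal ones, and a fixed vector whose
components along the eigenvectors are asymptotic to prescribed rational functions. In Section
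\ref{sec-4} we use it to obtain, for $n\ge5$ and all large $k$, a rational function that is
not matrix $k$-tone of order $n$ on $(-1,1)$, although \eqref{eq-0.2} is positive definite
throughout $[-1,1]$ for
$$
N=\binom n2+\biggl\lfloor\frac{(n-1)(n-4)}4\biggr\rfloor .
$$
Thus the local property fails. It does hold when $n=2$, for every $k$. We do not estimate how
large $k$ has to be, and we leave open the orders $n=3,4$ and the small values of $k\ge3$.

Section \ref{sec-5}, which is independent of the others, treats the extension of L\"owner's
theory to commuting tuples by Agler, McCarthy and Young \cite{AMY}. They characterized
monotonicity along curves of commuting $n\times n$ matrices, and asked whether monotonicity
for arbitrary ordered pairs of such tuples is a strictly stronger condition
\cite[Sect.\ 1.3]{AMY}. We show that it is, for every $n\ge2$ and already on a square in
$\bR^2$.

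\section{Definitions and preliminaries}\label{sec-1}

\subsection{Notations}
We write $\bM_n^{sa}(a,b)$ for the $n\times n$ Hermitian matrices with spectrum in $(a,b)$,
and $\bM_n^+$ for the positive semidefinite ones. The standard basis of $\bC^n$ is
$e_1,\dots,e_n$, and inner products are linear in the second variable. The $m$th divided
difference of $f$ is $f^{[m]}(x_0,\dots,x_m)$. For smooth $f$ it is continuous in its
arguments and equals $f^{(m)}(x)/m!$ for some $x$ in their convex hull. For positive
quantities, $u\asymp v$ means that $u/v$ and $v/u$ stay bounded.

\subsection{Matrix $k$-tone functions and the local property}
Following \cite[Definition 1.4]{FHR}, a real function $f$ on $(a,b)$ is called {\it matrix
$k$-tone of order $n$} if, whenever $A\le B$ in $\bM_n^{sa}(a,b)$, the $k$th divided
difference of $t\mapsto f((1-t)A+tB)$ at any points $0=t_0<\dots<t_k=1$ is positive
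semidefinite. For $n\ge2$ this holds if and only if $f$ is $C^k$ and satisfies \eqref{eq-0.1}
for all $A\in\bM_n^{sa}(a,b)$ and $X\in\bM_n^+$ \cite[Proposition 2.6]{FHR}. If such an $f$ is
$C^\infty$, then $H_n^{(k)}(f;x)\ge0$ for all $x$ \cite[Lemma 2.3]{FHR}.

\begin{definition}\rm
Matrix $k$-tonicity of order $n$ has the {\it local property} if, for all $a<c<b<d$, every
function that is matrix $k$-tone of order $n$ on $(a,b)$ and on $(c,d)$ is so on $(a,d)$.
\end{definition}

\subsection{A residue formula}
We use the pairing with rational functions from \cite{He2}. Let $f$ be $C^\infty$ on $(a,b)$
and let $F$ be a rational function whose finite poles lie in $(a,b)$. Denote by $\Res(f,F)$
the sum of the residues of $fF$ at these poles, computed from the Taylor series of $f$. This
is linear in $F$, and for a polynomial $g$,
\begin{equation}\label{eq-1.1}
\Res\biggl(f,\frac{g(z)}{(z-x_0)\cdots(z-x_m)}\biggr)=(fg)^{[m]}(x_0,\dots,x_m).
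\end{equation}

\begin{lemma}\label{L-1.2}
Let $f$ be a real $C^\infty$ function on $(a,b)$.
\begin{itemize}
\item[\rm(a)] For $A\in\bM_n^{sa}(a,b)$, $X\in\bM_n^+$ and $v\in\bC^n$,
$$
\frac1{k!}\,\frac{d^k}{dt^k}\<v,f(A+tX)v\>\Big|_{t=0}
=\Res\bigl(f,\<v,((z-A)^{-1}X)^k(z-A)^{-1}v\>\bigr).
$$
\item[\rm(b)] Assume that $H_N^{(k)}(f;x)\ge0$ on $(a,b)$. Then \eqref{eq-1.1} is non-negative
whenever $m=k+2N-2$, $\deg g\le2N-2$ and $g\ge0$ on $\bR$.
\end{itemize}
\end{lemma}

\begin{proof}
After diagonalizing $A$ and using \eqref{eq-1.1} with $g=1$, assertion (a) becomes the formula
of Daleckii and Krein recalled in the proof of \cite[Lemma 2.3]{FHR}. For (b) we may assume
that $g=q^2$ with $q$ real. Then \eqref{eq-1.1} equals $(fq^2)^{(m)}(x)/m!$ for some $x$. If
$q(z)=\sum_{i=0}^{N-1}\zeta_i(z-x)^{N-1-i}$, this number is $\<\zeta,H_N^{(k)}(f;x)\zeta\>$.
\end{proof}

\section{Matrix $k$-tone functions on short intervals}\label{sec-2}

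This section gives a sufficient condition for \eqref{eq-0.1} near a point. What matters for
us is that the size of the Hankel matrix does not depend on $k$.

\begin{thm}\label{T-2.1}
Let $k\ge1$, $n\ge2$ and $D:=\binom n2$. If $f$ is a real $C^\infty$ function near $x_0$ and
$H_{D+1}^{(k)}(f;x_0)$ is positive definite, then $f$ is matrix $k$-tone of order $n$ on some
open interval containing $x_0$.
\end{thm}

The number $D$ comes from the following form of B\'ezout's bound. It is the familiar number of
contact points between a symmetric determinantal curve and one of its principal minors; see
for instance \cite{KNP}.

\begin{lemma}\label{L-2.2}
Let $B,C$ be $n\times n$ Hermitian matrices, where $B$ has simple spectrum, and let
$w\in\bC^n$. There is a non-zero polynomial $E(y,W)$, of degree at most $2D$ in $y$ and at
most $n$ in $W$, such that $E(y,|\<\psi,w\>|^2)=0$ for every $y\in\bR$ and every unit
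eigenvector $\psi$ of $B-yC$.
\end{lemma}

\begin{proof}
Put $P(\lambda,y):=\det(\lambda-B+yC)$ and
$Q(\lambda,y):=\<w,\mathrm{adj}(\lambda-B+yC)w\>$. With $\lambda_1,\dots,\lambda_n$ the
eigenvalues of $B-yC$, define
$$
E(y,W):=\prod_{j=1}^n\bigl(W\,\partial_\lambda P(\lambda_j,y)-Q(\lambda_j,y)\bigr).
$$
This is symmetric in the $\lambda_j$, so it is a polynomial in $(y,W)$. Both
$\partial_\lambda P$ and $Q$ have total degree at most $n-1$, and $\lambda_j=O(|y|)$ at
infinity. Hence the degree in $y$ is at most $n(n-1)$. The coefficient of $W^n$ does not
vanish at $y=0$. Finally, if $\psi$ belongs to the eigenvalue $\lambda_j$, then
$Q(\lambda_j,y)=|\<\psi,w\>|^2\,\partial_\lambda P(\lambda_j,y)$, both sides being zero when
$\lambda_j$ is multiple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-2.1}]
Let $x_0=0$ and $p:=k+1$. If the conclusion fails, there are Hermitian $A_m\to0$, matrices
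$X_m\ge0$ and vectors $v_m$ for which the quantity in Lemma \ref{L-1.2}\,(a) is negative. By
continuity we may take $X_m$ invertible with simple spectrum. Write
$$
F_m(y):=\<v_m,((I-yA_m)^{-1}X_m)^k(I-yA_m)^{-1}v_m\>=\frac{g_m(y)}{\det(I-yA_m)^p},
$$
where $g_m$ is a real polynomial of degree at most $(n-1)p$, and put
$g_m^*(z):=z^{(n-1)p}g_m(1/z)$. The rational function in Lemma \ref{L-1.2}\,(a) is
$g_m^*(z)/\det(z-A_m)^p$. Thus $(fg_m^*)^{[np-1]}$ is negative at the eigenvalues of $A_m$,
each repeated $p$ times. In particular $g_m\ne0$. After rescaling $v_m$ and passing to a
subsequence, $g_m$ converges to a non-zero polynomial $g(y)=\sum_l\nu_ly^l$. In the limit,
\begin{equation}\label{eq-2.1}
\sum_l\nu_l\,\frac{f^{(k+l)}(0)}{(k+l)!}\le0.
\end{equation}
We will show that $g\ge0$ on $\bR$ and $\deg g\le2D$. Then $g$ is a non-zero sum of squares of
real polynomials of degree at most $D$, and \eqref{eq-2.1} contradicts the hypothesis.

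Set $B_m:=X_m^{-1}$, $C_m:=X_m^{-1/2}A_mX_m^{-1/2}$ and $w_m:=X_m^{-1/2}v_m$. For real $y$ let
$\lambda_{m,1}(y)\le\dots\le\lambda_{m,n}(y)$ be the eigenvalues of $B_m-yC_m$, with
orthonormal eigenvectors $\psi_{m,j}(y)$. Since
$$
(1-|y|\,\|A_m\|)B_m\le B_m-yC_m\le(1+|y|\,\|A_m\|)B_m,
$$
the min-max principle gives $\lambda_{m,j}(y)/\lambda_{m,j}(0)\to1$. Moreover,
$F_m(y)=\<w_m,(B_m-yC_m)^{-p}w_m\>$ and $F_m(y)\to g(y)$. Therefore
\begin{equation}\label{eq-2.2}
g(y)=\lim_{m\to\infty}\sum_{j=1}^nU_{m,j}(y),\qquad
U_{m,j}(y):=\frac{|\<\psi_{m,j}(y),w_m\>|^2}{\lambda_{m,j}(0)^p}\ge0 .
\end{equation}
Hence $g\ge0$.

By Lemma \ref{L-2.2} and a rescaling of $W$, we have $E_{m,j}(y,U_{m,j}(y))=0$ for all real
$y$, where $E_{m,j}$ has bidegree at most $(2D,n)$ and its coefficient vector has norm one.
Along a further subsequence, $E_{m,j}\to E_j\ne0$ for every $j$. For fixed $y$ the numbers
$U_{m,j}(y)$ are bounded by \eqref{eq-2.2}. Taking a limit point, we obtain
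$g(y)=\sum_jU_j$ with $E_j(y,U_j)=0$. The leading coefficient of $E_j$ in its second variable
is a non-zero polynomial in $y$, so it is bounded away from zero for large $|y|$. The other
coefficients are $O(|y|^{2D})$. Cauchy's bound for the roots of a polynomial now gives
$g(y)=O(|y|^{2D})$, as required.
\end{proof}

\section{Symmetric pencils with prescribed spectral weights}\label{sec-3}

We construct pencils whose spectral curve is close to a union of $n$ lines. The idea of
prescribing a rational function on each component, with complementary orders at the crossings,
is borrowed from the theory of degenerating differentials on algebraic curves \cite{BCGGM}.
No result of that theory will be used.

Fix the following data.
\begin{itemize}
\item Real affine functions $\ell_1,\dots,\ell_n$ with distinct slopes $b_1,\dots,b_n$. The
point $z_{ij}=z_{ji}$ at which $\ell_i=\ell_j$ is called a {\it node}. The $\binom n2$ nodes
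are assumed to be distinct.
\item Integers $m_{ij}$, $i\ne j$, with $m_{ij}+m_{ji}=-1$ and $m_{ji}\ge0$ for $i<j$.
\item Real polynomials $K_1,\dots,K_n$, vanishing at no node, such that each
$$
R_i(z):=K_i(z)\prod_{j\ne i}(z-z_{ij})^{m_{ij}}
$$
is bounded at infinity.
\item Real numbers $\alpha_1>\dots>\alpha_n$. For $i<j$ we put
$\beta_{ij}=\beta_{ji}:=(\alpha_i-\alpha_j)/(2m_{ji}+1)>0$.
\end{itemize}
For a real symmetric matrix $C$ with zero diagonal let
$$
M(z):=\diag(\ell_1(z),\dots,\ell_n(z))+C.
$$
If $y\in\bR$ is not a node and $C$ is small, $M(y)$ has a simple eigenvalue $\lambda_i(y)$
near $\ell_i(y)$, with a real unit eigenvector $\psi_i(y)$ near $e_i$.

\begin{thm}\label{T-3.1}
Let $Y\subset\bR$ be a finite set containing no node. For all small $t>0$ there are $C=C(t)$ as
above and $w=w(t)\in\bR^n$ such that $C\to0$ as $t\searrow0$ and the following hold for every
$y\in Y$:
\begin{itemize}
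\item[\rm(a)] $\<w,\psi_i(y)\>=t^{\alpha_i}R_i(y)(1+o(1))$ for every $i$. In particular,
$\<w,\psi_i(y)\>$ is exactly zero if $K_i(y)=0$.
\item[\rm(b)] If $i\ne j$ and $\beta_{ij}<\beta_{il}$ for all $l\ne i,j$, then
$|C_{ij}|\asymp t^{\beta_{ij}}$ and
$$
\lambda_i(y)=\ell_i(y)+\frac{C_{ij}^2}{\ell_i(y)-\ell_j(y)}+o(C_{ij}^2).
$$
\end{itemize}
\end{thm}

We will write down candidates $W_i(z)$ for the components $\<w,\psi_i(z)\>$ and adjust $C$
until $\sum_iW_i\psi_i$ has no singularities. Liouville's theorem then makes this sum a
constant vector.

Choose $\rho>0$ so that the discs $\Delta_{ij}:=\{|z-z_{ij}|<4\rho\}$ have disjoint closures,
which contain no point of $Y$ and no zero of any $K_l$. Let $\Omega$ be the set of
$z\in\bC\cup\{\infty\}$ at distance more than $\rho$ from every node. We apply analytic
perturbation theory to $M(z)$, and near infinity to $M(z)/z$. For small $C$ it shows that the
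eigenvalues are simple on $\Omega$, and that $\psi_i$ is holomorphic on $\Omega$ and on every
disc whose indices differ from $i$. Here $\psi_i^T\psi_j=\delta_{ij}$, and $\psi_i\to e_i$
uniformly as $C\to0$. Explicitly, $\psi_i=\Pi_ie_i/(e_i^T\Pi_ie_i)^{1/2}$, where $\Pi_i$ is
the Riesz projection. The first lemma describes what happens on the remaining discs.

\begin{lemma}\label{L-3.2}
Let $i<j$. For small $C$ there are real numbers $z^*=z_{ij}^*$ and $\kappa=\kappa_{ij}$,
depending analytically on $C$, and holomorphic maps $f_1,f_2:\Delta_{ij}\to\bC^n$ with the
following properties. We have $f_a^Tf_b=\delta_{ab}$, and $(f_1,f_2)\to(e_i,e_j)$ uniformly as
$C\to0$. The span of $f_1(z),f_2(z)$ is invariant under $M(z)$, which acts on it by
\begin{equation}\label{eq-3.1}
\mu(z)I+\mu_1(z)\begin{bmatrix}z-z^*&2\kappa\\2\kappa&-(z-z^*)\end{bmatrix}
\end{equation}
with scalar functions $\mu,\mu_1$. Moreover,
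\begin{equation}\label{eq-3.2}
z^*=z_{ij}+O(\|C\|^2),\qquad\kappa=\frac{C_{ij}}{b_i-b_j}+O(\|C\|^2),
\end{equation}
and $\kappa=0$ if the $i$th or the $j$th row of $C$ vanishes.
\end{lemma}

\begin{proof}
Near the closure of $\Delta_{ij}$, the values $\ell_i(z),\ell_j(z)$ are separated from the
other $\ell_l(z)$. Let $\Pi(z)$ be the corresponding Riesz projection of $M(z)$, which has
rank two. Orthonormalize $\Pi e_i,\Pi e_j$ with respect to the bilinear form $x^Ty$. The
resulting frame is holomorphic in $(z,C)$ and real for real arguments. In this frame $M(z)$
acts by
$$
\mu I+\begin{bmatrix}u&v\\v&-u\end{bmatrix},\qquad
u=\frac{b_i-b_j}2\,(z-z_{ij})+O(\|C\|^2),\quad v=C_{ij}+O(\|C\|^2).
$$
Each of $u\pm\im v$ has exactly one zero in $\Delta_{ij}$. The two zeros are simple, complex
conjugate, and analytic in $C$. Writing them as $z^*\mp2\im\kappa$, we obtain \eqref{eq-3.2}
and
$$
u\pm\im v=(z-z^*\pm2\im\kappa)\,\mu_\pm(z),
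$$
where $\mu_\pm\to(b_i-b_j)/2$ uniformly as $C\to0$. Rotating the frame through an angle
$\theta(z)$ multiplies $u\pm\im v$ by $e^{\mp2\im\theta}$. The choice
$\theta:=(4\im)^{-1}\log(\mu_+/\mu_-)$, which tends to zero, makes the two factors $\mu_\pm$
equal and gives \eqref{eq-3.1}. If the $i$th or the $j$th row of $C$ vanishes, then $e_i$ or
$e_j$ is both an eigenvector and a member of the original frame. In that case $v=0$ and
$\kappa=0$.
\end{proof}

By \eqref{eq-3.2} and the inverse function theorem, we may use $(\kappa_{ij})_{i<j}$ in place
of $C$ as parameters near zero. For $i<j$ let $\xi=\xi_{ij}(z)$ and $\eta=\eta_{ij}(z)$ be
determined by
$$
\xi+\eta=z-z^*,\qquad\xi\eta=-\kappa^2,
$$
where $\xi$ is the root of larger modulus when $|z-z_{ij}|>\rho$. On that region $\xi$ and
$\eta$ are holomorphic, and $\xi/(z-z_{ij})\to1$ and $\eta\to0$ uniformly as $C\to0$. Let
$$
\nu=\nu_{ij}:=(1+\kappa^2/\xi^2)^{1/2}=(1-\eta/\xi)^{1/2}
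$$
be the square root near $1$. The matrix \eqref{eq-3.1} has the eigenvectors $(1,\kappa/\xi)$
and $(-\kappa/\xi,1)$. Hence on $\Delta_{ij}\cap\Omega$,
\begin{equation}\label{eq-3.3}
\nu\psi_i=f_1+\frac\kappa\xi\,f_2,\qquad\nu\psi_j=f_2-\frac\kappa\xi\,f_1.
\end{equation}

\begin{lemma}\label{L-3.3}
Let $i<j$, let $C$ be small and assume that $\kappa=\kappa_{ij}\ne0$. Let $E$ be holomorphic on
$\Delta_{ij}$ and $S$ holomorphic on $\{|\omega|>\kappa^2/3\rho\}$. Suppose that for
$\rho<|z-z_{ij}|<2\rho$,
\begin{equation}\label{eq-3.4}
\nu W_i=E\,S(\xi),\qquad\nu W_j=-\frac\kappa\xi\,E\,S(\eta).
\end{equation}
Then $W_i\psi_i+W_j\psi_j$ extends holomorphically to $\{|z-z_{ij}|<2\rho\}$.
\end{lemma}

\begin{proof}
For $|z-z_{ij}|<2\rho$ both roots $\xi,\eta$ have modulus less than $3\rho$. Their product is
$-\kappa^2$, so both lie in the domain of $S$. By \eqref{eq-3.3},
$$
W_i\psi_i+W_j\psi_j
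=E\,\frac{S(\xi)(\xi f_1+\kappa f_2)-S(\eta)(\eta f_1+\kappa f_2)}{\xi-\eta}.
$$
The right-hand side is a divided difference in $\xi,\eta$. It is symmetric in the two roots
and stays bounded where they coincide. Thus it is a holomorphic function of $z$ on the disc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-3.1}]
For $i<j$ the function
$$
\frac{R_j(z)(z-z_{ij})^{-m_{ji}}}{R_i(z)(z-z_{ij})^{-m_{ij}}}
$$
is holomorphic and zero-free near the closure of $\Delta_{ij}$. Write it as
$\sigma_{ij}\exp G_{ij}^0$, with $\sigma_{ij}=\pm1$ and $G_{ij}^0$ real on the real axis.
Choose $L$ such that $|G_{ij}^0|\le L-1$ on $\Delta_{ij}$ for all $i<j$. Let $\cK_t$ be the set
of families $(\kappa_{ij},\ffi_{ij})_{i<j}$ such that
$$
e^{-L}\le(-1)^{m_{ji}}\sigma_{ij}\,t^{-\beta_{ij}}\kappa_{ij}\le e^L
$$
and $\ffi_{ij}$ is holomorphic on $\{|\omega|<3\rho\}$, real on the real axis, with
$\ffi_{ij}(0)=0$ and $|\ffi_{ij}|\le6L$. This set is convex. By Montel's theorem it is compact
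for locally uniform convergence.

For a point of $\cK_t$ and $i<j$ define, on $\{|z-z_{ij}|>\rho\}$,
$$
\chi_{ij}:=\nu_{ij}^{-1}\xi_{ij}^{m_{ij}}e^{\ffi_{ij}(\eta_{ij})},\qquad
\chi_{ji}:=\nu_{ij}^{-1}\xi_{ij}^{m_{ji}}e^{-\ffi_{ij}(\eta_{ij})},
$$
and put
$$
W_i:=t^{\alpha_i}K_i\prod_{l\ne i}\chi_{il}.
$$
By the Schwarz lemma, for all $i\ne l$,
\begin{equation}\label{eq-3.5}
\chi_{il}(z)(z-z_{il})^{-m_{il}}\longrightarrow1\qquad(t\searrow0),
\end{equation}
uniformly for $|z-z_{il}|>\rho$ and uniformly on $\cK_t$.

We next define a map of $\cK_t$ into itself. Fix $i<j$, drop these subscripts, and let
$$
E:=K_i\prod_{l\ne i,j}\chi_{il},\qquad\widetilde E:=K_j\prod_{l\ne i,j}\chi_{jl}.
$$
Both are holomorphic and zero-free on $\Delta_{ij}$. By \eqref{eq-3.5}, for small $t$ we have
$\widetilde E/E=\sigma e^G$, where $G$ is real on the real axis and $|G|\le L$. The function
$\omega\mapsto G(z^*+\omega-\kappa^2/\omega)$ is holomorphic on the annulus
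$2\kappa^2/7\rho\le|\omega|\le7\rho/2$ and is invariant under
$\omega\mapsto-\kappa^2/\omega$. Its Laurent expansion therefore has the form
\begin{equation}\label{eq-3.6}
G(z^*+\omega-\kappa^2/\omega)=\gamma+\widetilde\ffi(\omega)+\widetilde\ffi(-\kappa^2/\omega),
\end{equation}
where $\widetilde\ffi$ is the sum of the terms with positive exponents. All coefficients are
real. Cauchy's estimates give $|\gamma|\le L$ and
$|\widetilde\ffi(\omega)|\le L\sum_{l\ge1}(6/7)^l=6L$ for $|\omega|<3\rho$. With $m:=m_{ji}$,
let $\widetilde\kappa$ be the real solution of
\begin{equation}\label{eq-3.7}
\widetilde\kappa^{\,2m+1}=(-1)^m\sigma\,t^{\alpha_i-\alpha_j}e^{-\gamma}.
\end{equation}
Doing this for every pair gives a continuous map
$(\kappa,\ffi)\mapsto(\widetilde\kappa,\widetilde\ffi)$ of $\cK_t$ into itself. It has a fixed
point by the Schauder--Tychonoff theorem. We take $C$ and $W_1,\dots,W_n$ from such a fixed
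point.

To verify \eqref{eq-3.4}, put
$$
S(\omega):=t^{\alpha_i}\omega^{-m-1}\exp\ffi(-\kappa^2/\omega).
$$
Then $\nu W_i=E\,S(\xi)$ by definition. Using \eqref{eq-3.6} at $\omega=\xi$, then
\eqref{eq-3.7}, and finally $\eta=-\kappa^2/\xi$, we get
\begin{align*}
\nu W_j&=t^{\alpha_j}\xi^me^{-\ffi(\eta)}\widetilde E
=\sigma t^{\alpha_j}e^\gamma\,\xi^me^{\ffi(\xi)}E\\
&=(-1)^mt^{\alpha_i}\kappa^{-2m-1}\xi^me^{\ffi(\xi)}E
=-\frac\kappa\xi\,E\,S(\eta).
\end{align*}
Thus Lemma \ref{L-3.3} applies at every node. The terms $W_l\psi_l$ with $l\ne i,j$ are
holomorphic on $\Delta_{ij}$. Consequently $\sum_lW_l\psi_l$ extends to an entire function,
which is bounded at infinity by \eqref{eq-3.5}. It is therefore a constant vector $w$, and
evaluation at a real point of $\Omega$ shows that $w$ is real. Since $w^T\psi_i=W_i$ on
$\Omega$, assertion (a) follows from \eqref{eq-3.5}.

For (b), let $c$ be the $i$th column of $C$ without its diagonal entry, and write
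$\kappa_{li}=\kappa_{il}$. The error term for $\kappa_{il}$ in \eqref{eq-3.2} is analytic, is
of second order, and vanishes when $c=0$. Hence
$$
|\kappa_{il}|=\frac{|C_{il}|}{|b_i-b_l|}+O(\|C\|\,\|c\|),\qquad l\ne i.
$$
As $|\kappa_{il}|\asymp t^{\beta_{il}}$, it follows that
$\|c\|\asymp|C_{ij}|\asymp t^{\beta_{ij}}$ and $C_{il}=o(|C_{ij}|)$ for $l\ne j$. Let $M'$ be
$M(y)$ without its $i$th row and column. The eigenvalue equation gives
$\lambda_i(y)=\ell_i(y)+c^T(\lambda_i(y)-M')^{-1}c$. The inverse matrix here tends to the
diagonal matrix with entries $1/(\ell_i(y)-\ell_l(y))$, which proves (b).
\end{proof}

\section{Failure of the local property for matrix $k$-tone functions}\label{sec-4}

We now come to the main theorem.

\begin{thm}\label{T-4.1}
Let $n\ge5$ and put
$$
D:=\binom n2,\qquad r:=\biggl\lfloor\frac{(n-1)(n-4)}4\biggr\rfloor\ge1,\qquad N:=D+r.
$$
There is a $k_0$ such that for every $k\ge k_0$ some real rational function $f$ without poles
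in $[-1,1]$ has the following properties:
\begin{itemize}
\item[\rm(a)] $H_N^{(k)}(f;x)$ is positive definite for every $x\in[-1,1]$.
\item[\rm(b)] Every point of $[-1,1]$ has a neighborhood on which $f$ is matrix $k$-tone of
order $n$.
\item[\rm(c)] $f$ is not matrix $k$-tone of order $n$ on $(-1,1)$.
\end{itemize}
\end{thm}

We work in the limit $k\to\infty$, where inverse powers of a pencil become exponentials, as in
Lieb and Seiringer's reformulation of the BMV conjecture \cite{LS}. The $D$ zeros supplied by
Theorem \ref{T-3.1} will remove the contribution of the largest eigenvalue at $D$ points. At a
further point, a crossing of two eigenvalues will imitate a zero of order $r$.

Fix distinct points $y_1,\dots,y_D$ in $[-2,-1]$.

\begin{lemma}\label{L-4.2}
There is a real rational function $R$, without poles in $[-2,1]$ and with a zero of exact
order $r$ at $1$, which has the following property. For every $c>0$ and every finite set
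$Y\subset\{y_1,\dots,y_D\}\cup(1/2,1)$, the function
$$
\Phi_c(y):=R(y)^2e^{c/y},\qquad y\in Y,
$$
is a limit of functions $\<w,\exp(C_0+yB_0)w\>$, where $B_0,C_0$ are real symmetric
$n\times n$ matrices and $w\in\bR^n$.
\end{lemma}

\begin{proof}
We specify the data of Section \ref{sec-3}. Let
$$
\ell_1(z):=-z,\quad\ell_2(z):=z-1,\quad\ell_3(z):=0,\quad
\ell_j(z):=b_jz-j\quad(j\ge4),
$$
with small generic $b_j$. The slopes are distinct, and so are the nodes. The functions
$\ell_j$, $j\ge4$, are negative on $[-2,1]$. The only nodes in this interval are $z_{13}=0$,
$z_{12}=1/2$ and $z_{23}=1$.

Put $a:=\binom{n-2}2-r$. Since $2r\le\binom{n-2}2-1$, we have $a\ge r+1$. For $i>j$ let
$m_{ij}:=0$, with the exceptions
$$
m_{i,i-1}:=\binom{n-i+1}2\quad(i\ge4),\qquad
m_{31}:=a,\qquad m_{32}:=r,\qquad m_{21}:=n-2+r.
$$
The relation $m_{ij}+m_{ji}=-1$ determines the other values. For $i\ge3$,
$$
\sum_{j>i}m_{ij}=-(n-i)-\binom{n-i}2=-\binom{n-i+1}2=-\sum_{j<i}m_{ij}.
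$$
Similarly $\sum_{j>2}m_{2j}=-(n-2)-r=-m_{21}$, while
$$
\sum_{j>1}m_{1j}=-(n-1)-a-(n-2+r)=-D.
$$
So we may take $K_1(z):=\prod_{l=1}^D(z-y_l)$ and $K_i:=1$ for $i\ge2$. The function $R:=R_3$
has no pole in $[-2,1]$ and has a zero of order $r$ at $1$. Finally let
$$
\alpha_1:=2a+1,\qquad\alpha_2:=2r+2,\qquad\alpha_3:=0,\qquad\alpha_j:=-jn^2\quad(j\ge4).
$$
This sequence is strictly decreasing because $a\ge r+1$. We have $\beta_{31}=1$, whereas
$\beta_{32}=(2r+2)/(2r+1)>1$ and $\beta_{3j}>1$ for $j\ge4$.

Apply Theorem \ref{T-3.1} and put $\tau:=c/C_{13}^2\asymp t^{-2}$. For $y\in Y$,
$$
\<w,e^{\tau M(y)}w\>=\sum_{i=1}^ne^{\tau\lambda_i(y)}\,t^{2\alpha_i}R_i(y)^2(1+o(1)).
$$
Part (b) of that theorem gives $\tau\lambda_3(y)\to c/y$, so the term $i=3$ tends to
$\Phi_c(y)$. Any term with $\ell_i(y)<0$ tends to zero, since $e^{\tau\lambda_i(y)}$ decays
faster than every power of $t$. The only other case is $i=1$ and $y\in\{y_1,\dots,y_D\}$, and
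there the term is exactly zero.
\end{proof}

\begin{lemma}\label{L-4.3}
There are $c>0$, a finite set $Y\subset\{y_1,\dots,y_D\}\cup(1/2,1)$ and a real linear
functional $\Lambda(G)=\sum_{y\in Y}\gamma_yG(y)$ such that $\Lambda(\Phi_c)<0$, while
\begin{equation}\label{eq-4.1}
\sum_{y\in Y}\gamma_y\,q(y)^2e^{sy}>0
\end{equation}
for every $s\in\bR$ and every non-zero real polynomial $q$ of degree less than $N$.
\end{lemma}

\begin{proof}
Fix distinct $u_1,\dots,u_N$ in $(0,1/2]$. Let $V\ge r$, $0<\delta\le1$ and $c\ge4V$ be
parameters. Below, $L$ denotes a sufficiently large constant depending only on the $u_l$ and
the $y_l$. For a function $G$ write $\widehat G(v):=e^{-v}G(1-v/c)$, and define
\begin{align*}
\Lambda_1(G)&:=Le^{-V/4}\sum_{l=1}^N\widehat G(u_lV),\qquad
\Lambda_2(G):=Le^{-V/4}\sum_{l=1}^N\widehat G((2-u_l)V),\\
\Lambda_3(G)&:=Le^{V/2}(V/\delta)^{2r-2}\sum_{j=1}^r\widehat G(j\delta)+L\sum_{l=1}^DG(y_l),\\
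\Lambda(G)&:=\Lambda_1(G)+\Lambda_2(G)+\Lambda_3(G)-\widehat G(V).
\end{align*}
All evaluation points lie in $\{y_1,\dots,y_D\}\cup(1/2,1)$.

Let $G(y)=q(y)^2e^{sy}$ as in \eqref{eq-4.1}. Each $\Lambda_i$ involves $N$ distinct points, so
$\Lambda_i(G)>0$. It suffices to show that $\widehat G(V)\le\Lambda_i(G)$ for some $i$. We have
$$
\widehat G(v)=e^s\,q(1-v/c)^2\,e^{\theta v},\qquad\theta:=-1-s/c.
$$
Lagrange interpolation in the variable $v/V$ and the Cauchy--Schwarz inequality give
$$
q(1-V/c)^2\le L\sum_{l=1}^Nq(1-u_lV/c)^2.
$$
If $\theta\le-1/2$, then $e^{\theta V}\le e^{-V/4}e^{\theta u_lV}$, so
$\widehat G(V)\le\Lambda_1(G)$. If $\theta\ge1/2$, the same argument with $2-u_l$ in place of
$u_l$ gives $\widehat G(V)\le\Lambda_2(G)$.

Now let $|\theta|<1/2$, so that $s<0$. Interpolate $q$ at the $N$ points $y_1,\dots,y_D$ and
$1-j\delta/c$, $1\le j\le r$. At $y_0:=1-V/c$, the Lagrange polynomials of the first $D$
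points are bounded by a constant depending only on the $y_l$. Those of the last $r$ points are
bounded by $(V/\delta)^{r-1}$, because $0<y_0-y_l\le1-j\delta/c-y_l$. Thus
$$
q(y_0)^2\le L(V/\delta)^{2r-2}\sum_{j=1}^rq(1-j\delta/c)^2+L\sum_{l=1}^Dq(y_l)^2.
$$
Multiply this by $e^se^{\theta V}=e^{-V}e^{sy_0}$. Since
$e^{\theta V}\le e^{V/2}e^{\theta j\delta}$ and $e^{-V}e^{sy_0}\le e^{sy_l}$, we obtain
$\widehat G(V)\le\Lambda_3(G)$. This proves \eqref{eq-4.1} for every choice of the parameters.

Let $R_0:=R^{(r)}(1)/r!\ne0$. As $c\to\infty$, we have
$c^{2r}e^{-c}\widehat\Phi_c(v)\to R_0^2v^{2r}$ for each $v$, and
$c^{2r}e^{-c}\Phi_c(y_l)\to0$. Hence
$$
\frac{c^{2r}e^{-c}}{R_0^2V^{2r}}\,\Lambda(\Phi_c)\longrightarrow
Le^{-V/4}\sum_{l=1}^N\bigl(u_l^{2r}+(2-u_l)^{2r}\bigr)
+Le^{V/2}\,\frac{\delta^2}{V^2}\sum_{j=1}^rj^{2r}-1.
$$
The limit is negative if we choose first $V$ large and then $\delta$ small. It remains to take
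$c$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-4.1}]
Take $Y$ and $\gamma_y$ from Lemma \ref{L-4.3}. By Lemma \ref{L-4.2} we can fix $B_0,C_0,w$ such
that
\begin{equation}\label{eq-4.2}
\sum_{y\in Y}\gamma_y\<w,\exp(C_0+yB_0)w\><0.
\end{equation}
Choose $b>\|B_0\|$. For large $k$ put $p:=k+1$ and
$$
f(x):=\sum_{y\in Y}\gamma_y\,\frac{x^k}{1-yx},\qquad|x|\le b/p.
$$
We prove (a)--(c) for this interval; a dilation then gives the theorem. Note that
$x^k/(1-yx)$ differs from $y^{-k}/(1-yx)$ by a polynomial of degree $k-1$. In particular,
$$
\frac{f^{(k+l)}(x)}{(k+l)!}=\sum_{y\in Y}\gamma_y\,\frac{y^l}{(1-yx)^{p+l}},\qquad l\ge0.
$$

For a unit vector $\zeta\in\bR^N$ let $q(y):=\sum_{i=0}^{N-1}\zeta_iy^i$. Then
$$
\<\zeta,H_N^{(k)}(f;s/p)\zeta\>
=\sum_{y\in Y}\gamma_y\Bigl(1-\frac{sy}p\Bigr)^{-p}q\Bigl(\frac y{1-sy/p}\Bigr)^2.
$$
As $k\to\infty$, this converges to the left-hand side of \eqref{eq-4.1}, uniformly in $\zeta$
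and in $s\in[-b,b]$. By compactness, (a) holds for all large $k$. Since $N\ge D+1$, assertion
(b) follows from Theorem \ref{T-2.1}.

For (c), let
$$
X:=(I-C_0/p)^{-1},\qquad A:=p^{-1}X^{1/2}B_0X^{1/2},\qquad v:=X^{1/2}w.
$$
When $k$ is large, $X$ is positive definite and $\|A\|<b/p$. Moreover,
$$
X^{1/2}(I-yA)^{-1}X^{1/2}=\bigl(I-(C_0+yB_0)/p\bigr)^{-1}.
$$
Differentiating the resolvents, we obtain
\begin{align*}
\frac1{k!}\,\frac{d^k}{dt^k}\<v,f(A+tX)v\>\Big|_{t=0}
&=\sum_{y\in Y}\gamma_y\<v,((I-yA)^{-1}X)^k(I-yA)^{-1}v\>\\
&=\sum_{y\in Y}\gamma_y\Bigl\<w,\Bigl(I-\frac{C_0+yB_0}p\Bigr)^{-p}w\Bigr\>.
\end{align*}
By \eqref{eq-4.2} this is negative for all large $k$.
\end{proof}

\begin{cor}\label{C-4.4}
For every $n\ge5$ and all sufficiently large $k$, matrix $k$-tonicity of order $n$ does not
have the local property, even among rational functions. In particular, it cannot be
characterized by any family of conditions on the germs of $f$ at individual points.
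\end{cor}

\begin{proof}
By Theorem \ref{T-4.1}\,(b) and compactness, there is a $\delta>0$ such that $f$ is matrix
$k$-tone of order $n$ on every open subinterval of $(-1,1)$ of length at most $\delta$.
Finitely many applications of the local property would contradict Theorem \ref{T-4.1}\,(c).
\end{proof}

\begin{remark}\rm
Another necessary condition in \cite[Theorem 2.1]{FHR} is the positivity of the matrices
$\bigl[f^{[k]}(x_i,x_j,x_1,\dots,x_1)\bigr]_{i,j=1}^n$. For $k=1,2$ it is also sufficient, by
the theorems of L\"owner and Kraus. The function in Theorem \ref{T-4.1} shows that it is not
sufficient in general. Indeed, the quadratic form of this matrix at $\zeta\in\bR^n$ equals
$$
\Res\biggl(f,\frac1{(z-x_1)^{k-1}}\Bigl(\sum_{i=1}^n\frac{\zeta_i}{z-x_i}\Bigr)^2\biggr),
$$
which is non-negative by Lemma \ref{L-1.2}\,(b).
\end{remark}

Some restriction on $n$ is needed in Corollary \ref{C-4.4}, as the next proposition shows.

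\begin{prop}\label{P-4.6}
Matrix $k$-tonicity of order $2$ has the local property for every $k\in\bN$.
\end{prop}

\begin{proof}
Matrix $k$-tone functions of order $2$ are continuous. Convolution with a non-negative bump
function preserves the class on a slightly smaller interval, and the class is closed under
pointwise limits. It therefore suffices to show that a $C^\infty$ function with
$H_2^{(k)}(f;x)\ge0$ on $(a,b)$ satisfies \eqref{eq-0.1} for $2\times2$ matrices. We may assume
that $X$ is invertible.

Let $a_1,a_2$ be the eigenvalues of $A$ and put $T:=X^{1/2}(z-A)^{-1}X^{1/2}$. For an
orthonormal basis $w,w'$ set $\alpha:=\<w,Tw\>$ and $\beta:=\<w,Tw'\>\<w',Tw\>$. Expanding
$$
\<w,(\lambda-T)^{-1}w\>=\frac1{\lambda-\alpha}+\frac\beta{(\lambda-\alpha)\det(\lambda-T)}
$$
in powers of $1/\lambda$ gives
$$
\<w,T^{k+1}w\>=\alpha^{k+1}+\beta\sum_{m=0}^{k-1}(m+1)\,\alpha^{k-1-m}\int\<u,Tu\>^m\,du,
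$$
where $du$ is the uniform probability measure on the unit sphere of $\bC^2$. Here we used
$(m+1)\int\<u,Tu\>^m\,du=\sum_{i=0}^mt_1^it_2^{m-i}$ for real $z$, with $t_1,t_2$ the
eigenvalues of $T$. Each $\<u,Tu\>$ is a non-negative combination of $1/(z-a_1)$ and
$1/(z-a_2)$. Also, $\beta(z-a_1)^2(z-a_2)^2$ is a non-negative polynomial of degree at most
$2$. Lemma \ref{L-1.2}\,(b) with $N=1,2$ now gives $\Res(f,\<w,T^{k+1}w\>)\ge0$, and Lemma
\ref{L-1.2}\,(a) completes the proof.
\end{proof}

\section{Matrix monotone functions of two commuting variables}\label{sec-5}

For commuting pairs $S=(S_1,S_2)$ and $T=(T_1,T_2)$ of Hermitian matrices, write $S\le T$ if
$S_1\le T_1$ and $S_2\le T_2$. Let $f$ be a real $C^1$ function on an open set
$E\subset\bR^2$. In the terminology of \cite{AMY}, $f$ is {\it $M_n$-monotone} on $E$ if
$S\le T$ implies $f(S)\le f(T)$ for all such pairs of size $n$ with joint spectra in $E$. It is
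{\it locally $M_n$-monotone} on $E$ if $\frac d{dt}f(S(t))|_{t=0}\ge0$ for every $C^1$ curve of
such pairs for which $S'(0)\ge0$ and $S(0)$ has $n$ distinct joint eigenvalues. The comparison
of these notions for all $n$ simultaneously is studied in \cite{AMY,BPT}. Here $n$ is fixed.

\begin{thm}\label{T-5.1}
For every $n\ge2$ there are a bounded open square $E\subset\bR^2$ and a real $C^\infty$
function $f$ on $E$ with the following properties:
\begin{itemize}
\item[\rm(a)] $f(S)\le f(T)$ for all commuting Hermitian pairs $S\le T$ of size $n$ with joint
spectra in $E$ such that $\|T_1-S_1\|\le1/4$ and $\|T_2-S_2\|\le1/4$.
\item[\rm(b)] $f$ is locally $M_n$-monotone on $E$, and it is $M_n$-monotone on a neighborhood
of each point of $E$.
\item[\rm(c)] $f$ is not $M_2$-monotone on $E$, and hence not $M_n$-monotone on $E$.
\end{itemize}
\end{thm}

On the quadrant $(0,\infty)^2$ we use the coordinates $s:=x_1+x_2$ and $y:=x_1-x_2$. Fix a real
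$h\in C_c^\infty(0,\infty)$ with $h(10)=1$. The function in the theorem will be
\begin{equation}\label{eq-5.1}
f:=\phi(s)+\eps\,h(s)^2\cos y,\qquad\phi(s):=-\int_1^2\frac{dt}{s+t},
\end{equation}
with a small $\eps>0$. For $P\ge0$ we write $\|\zeta\|_P:=\<\zeta,P\zeta\>^{1/2}$.

\begin{lemma}\label{L-5.2}
Let $g$ be either $\phi$ or a real function in $C_c^\infty(0,\infty)$. There is a constant
$c$, depending only on $g$ and $n$, with the following property. If $s_0,s_1\in\bM_n^+$ and
$P:=s_1-s_0$ satisfies $0\le P\le I/2$, then $\Gamma:=\phi(s_1)-\phi(s_0)\ge0$ and
\begin{gather}
\|g(s_i)\zeta\|_P+\|g(s_i)\zeta\|_\Gamma\le c\|\zeta\|_\Gamma,
\qquad i=0,1,\ \ \zeta\in\bC^n,\label{eq-5.2}\\
-c\Gamma\le g(s_1)-g(s_0)\le c\Gamma.\label{eq-5.3}
\end{gather}
\end{lemma}

\begin{proof}
With $\sigma:=1/(1+s)$ and $\sigma':=1/(1+s')$,
$$
\phi^{[1]}(s,s')=\sigma\sigma'J(\sigma,\sigma'),\qquad
J(\sigma,\sigma'):=\int_0^1\frac{d\lambda}{(1+\lambda\sigma)(1+\lambda\sigma')}.
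$$
We claim that for every real symmetric $C^\infty$ kernel $K$ on $[0,1]^2$ there is a $c$ such
that
\begin{equation}\label{eq-5.4}
\pm[K(\sigma_i,\sigma_j)]_{i,j=1}^n\le c\,[J(\sigma_i,\sigma_j)]_{i,j=1}^n,
\qquad\sigma_1,\dots,\sigma_n\in[0,1].
\end{equation}
It suffices to consider distinct points. A triangular congruence replaces the $(i,j)$ entry of
each matrix by the divided difference at $\sigma_1,\dots,\sigma_i$ in the first variable and
at $\sigma_1,\dots,\sigma_j$ in the second. The new matrices extend continuously to $[0,1]^n$.
The one coming from $J$ is the Gram matrix in $L^2(0,1)$ of the functions
$(-\lambda)^{i-1}/\prod_{l\le i}(1+\lambda\sigma_l)$. These vanish to different orders at $0$,
so the Gram matrix is positive definite. The claim follows by compactness.

For $1\le t\le2$,
\begin{align*}
(s_0+t)^{-1}-(s_1+t)^{-1}
&=(s_0+t)^{-1}\bigl(P-P(s_1+t)^{-1}P\bigr)(s_0+t)^{-1}\\
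&=(s_1+t)^{-1}\bigl(P+P(s_0+t)^{-1}P\bigr)(s_1+t)^{-1},
\end{align*}
and $0\le P(s_i+t)^{-1}P\le P/2$. Integrating in $t$, we find that
$\frac12\Gamma_i\le\Gamma\le\frac32\Gamma_i$ for $i=0,1$. Here $\Gamma_i$ is the Schur product
of $P$ with the L\"owner matrix of $\phi$, taken in an eigenbasis of $s_i$.

As a function of $\sigma$, $g$ is $\sigma$ times a $C^\infty$ function on $[0,1]$. Hence each
of
$$
g(s)g(s'),\qquad g(s)\phi^{[1]}(s,s')g(s'),\qquad g^{[1]}(s,s')
$$
has the form $\sigma\sigma'K(\sigma,\sigma')$. Applying \eqref{eq-5.4} and the Schur product
theorem to the first two kernels gives \eqref{eq-5.2}. For the third, \eqref{eq-5.4} and
L\"owner's criterion \cite{Lo} show that $c\phi\pm g$ are matrix monotone of order $n$. This
gives \eqref{eq-5.3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-5.1}]
We first prove (a) on the whole quadrant. Let $(s_0,y_0)$ and $(s_1,y_1)$ be the values of
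$(s,y)$ at $S$ and at $T$. Define $P$ and $\Gamma$ as in Lemma \ref{L-5.2}, and put
$Q:=y_1-y_0$. Since $S\le T$, we have $-P\le Q\le P$, and so
\begin{equation}\label{eq-5.5}
|\<\zeta,Q\zeta'\>|\le\|\zeta\|_P\,\|\zeta'\|_P .
\end{equation}
In what follows, $c$ denotes constants depending only on $h$ and $n$. For $\xi\in\bC^n$ let
$$
\zeta_i(\theta):=e^{\im\theta y_i}h(s_i)\xi,\qquad i=0,1,\ \ |\theta|\le1.
$$
If $g\in C_c^\infty(0,\infty)$ equals $1$ on the support of $h$, then
$\zeta_i=g(s_i)\zeta_i$. Hence $\|\zeta_i\|_P\le c\|\zeta_i\|_\Gamma$ by \eqref{eq-5.2}. The
relations $[s_0,y_0]=[s_1,y_1]=0$ imply that $[\Gamma,y_i]=[Q,\phi(s_{1-i})]$. Therefore, by
\eqref{eq-5.5} and \eqref{eq-5.2},
$$
\Bigl|\frac d{d\theta}\|\zeta_i\|_\Gamma^2\Bigr|
=|\<\zeta_i,[Q,\phi(s_{1-i})]\zeta_i\>|
\le2\|\zeta_i\|_P\,\|\phi(s_{1-i})\zeta_i\|_P\le c\|\zeta_i\|_\Gamma^2 .
$$
Also $\|\zeta_i(0)\|_\Gamma\le c\|\xi\|_\Gamma$. Gronwall's inequality yields
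\begin{equation}\label{eq-5.6}
\|\zeta_i(\theta)\|_P+\|\zeta_i(\theta)\|_\Gamma\le c\|\xi\|_\Gamma,\qquad|\theta|\le1.
\end{equation}

Put $u:=h(s)^2e^{\im y}$ and $Z:=h(s_1)-h(s_0)$. By Duhamel's formula,
$$
\<\xi,(u(T)-u(S))\xi\>=\<\xi,Z\zeta_0(1)\>+\<\zeta_1(-1),Z\xi\>
+\im\int_0^1\<\zeta_1(\theta-1),Q\zeta_0(\theta)\>\,d\theta.
$$
By \eqref{eq-5.3}, \eqref{eq-5.5} and \eqref{eq-5.6}, the modulus of this expression is at
most $c\|\xi\|_\Gamma^2$. Taking real parts, we obtain $f(T)-f(S)\ge(1-c\eps)\Gamma$. Thus (a)
holds for the function \eqref{eq-5.1} with $\eps:=1/c$.

It follows that $f$ is $M_n$-monotone on every square of side $1/4$ in the quadrant with sides
parallel to the axes. Next let $S(t)$ be a curve as in the definition of local
$M_n$-monotonicity, and let $\delta>0$. For small $t>0$, assertion (a) applies to $S(0)$ and
$S(t)+\delta t(I,I)$. The joint eigenvalues and eigenprojections of $S(t)$ are $C^1$ near $0$,
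so we may differentiate to get
$$
\frac d{dt}f(S(t))\Big|_{t=0}+\delta\,(\partial_1f+\partial_2f)(S(0))\ge0.
$$
Letting $\delta\searrow0$ proves (b).

For (c) we use the argument of Hansen and Pedersen \cite{HP} that derives concavity from
monotonicity; it was adapted to commuting tuples by P\'alfia \cite{Pa}. Let
$d:=(\pi/2,-\pi/2)$ and $m:=(5,5)+d$. Then
$$
f(m\pm d)=\phi(10)+\eps,\qquad f(m)=\phi(10)-\eps.
$$
Choose $\delta>0$ such that $f(m_1+\delta,m_2+\delta)<\phi(10)$, and set
$$
S_j:=\begin{bmatrix}m_j&d_j\\d_j&m_j\end{bmatrix},\qquad
T_j:=\begin{bmatrix}m_j+\delta&0\\0&b\end{bmatrix},\qquad j=1,2.
$$
Both pairs commute, the joint spectrum of $S$ is $\{m\pm d\}$, and $S\le T$ if $b$ is large.
However,
$$
f(S)_{11}=\phi(10)+\eps>f(T)_{11}.
$$
Let $E$ be a bounded square $(0,b')^2$ containing both joint spectra. Then $f$ is not
$M_2$-monotone on $E$. Adding a common diagonal summand to $S$ and $T$ gives the same
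conclusion in size $n$.
\end{proof}

\end{document}
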